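\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\lie}{\mathfrak l}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Am}{\mathcal G_m\mathcal A(\phi)}
\newcommand{\Ac}{\mathcal G_m\mathcal A^{conn}(\phi)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ {\bf Step #1.}\quad #2\par\smallskip}

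\begin{document}

\title[Finite type invariants and the Torelli group in small genus]
{Finite type 3-manifold invariants and the Torelli group in small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Levine mapped the $2m$-th rational lower central quotient of the genus $g$ Torelli group to the space of connected trivalent graphs of degree $m$, and proved that this map is onto for $g\ge 5m+1$. We prove that it is onto for $g\ge 100\sqrt m$. Consequently, a finite type invariant of degree $m$ is determined by its values on homology spheres of Heegaard genus $O(\sqrt m)$. The square root is the exact order of magnitude for graphs modulo antisymmetry alone, and a bound of smaller order would improve the known upper bounds on the number of finite type invariants by more than any exponential factor. We also answer the question with which their paper ends: for odd $m$, the map is stably onto even when restricted to the symplectic invariants.
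\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Ohtsuki's finite type invariants of integral homology 3-spheres \cite{Oh} are classified by trivalent graphs \cite{LMO,Le}. The first of them is the Casson invariant, which Morita \cite{Mo} used to study the Torelli group. Garoufalidis and Levine \cite{GL} carried this over to all degrees. They showed that every connected trivalent graph is realized by the lower central series of the Torelli group, provided that the genus is large compared with the graph.

We consider two problems raised by their work.
\begin{itemize}
\item How large must the genus be? Their construction spends new handles on each vertex of the graph, which gives a linear bound.
\item Are the graphs already realized by elements invariant under the symplectic group? This is the question that closes \cite{GL}.
\end{itemize}

\subsection{Trivalent graphs and the Torelli group}\label{sub.maps}

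We keep the notation of \cite{GL}. Let $\A(\phi)$ be the $\Q$-algebra of vertex-oriented trivalent graphs modulo the $AS$ and $IHX$ relations, with disjoint union as the product. Its degree $m$ part $\Am$ is spanned by the graphs with $2m$ vertices, and $\Ac$ by the connected ones. The LMO invariant identifies $\Am$ with the $3m$-th graded quotient of Ohtsuki's filtration.

An \emph{admissible surface} is an embedding $f:\Sigma\hookrightarrow M$ of a closed, connected, oriented surface in an integral homology 3-sphere. Let $g$ be its genus, $\Tg$ its Torelli group, $H=H_1(\Sigma;\Q)$ and $U=\Lambda^3H/H$. We assume $g\ge3$, since otherwise $U=0$. The Johnson homomorphism $\tau$ then identifies $H_1(\Tg;\Q)$ with $U$ \cite{Jo2}. Cutting $M$ along $\Sigma$ and regluing by $\varphi\in\Tg$ gives a homology sphere $M_\varphi$, and we extend this notation linearly to the group ring. Two linear maps are constructed in \cite[Theorems 1 and 5]{GL}:
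\[
C_{f,m}:\otimes^{2m}U\to\Am,\qquad D_{f,m}:\G_{2m}\Tg\otimes\Q\to\Ac .
\]
The cocycle $C_{f,m}$ sends $\tau(\varphi_1)\otimes\dots\otimes\tau(\varphi_{2m})$ to the class of $M_{(1-\varphi_1)\cdots(1-\varphi_{2m})}$. The map $D_{f,m}$ is defined on the $2m$-th rational lower central quotient, and sends $\varphi$ to the class of $M-M_\varphi$. By \cite[Theorem 5]{GL}, $D_{f,m}$ is onto if $f$ is the standard Heegaard surface of $S^3$ and $g\ge5m+1$.

\subsection{Statement of the results}

Throughout, $m\ge1$.

\begin{theorem}\label{thm.onto}
Let $f$ be an admissible surface of genus
\[
g\ \ge\ \min\{\,m+2,\ 100\sqrt m\,\}.
\]
Then $C_{f,m}$ and $D_{f,m}$ are onto.
\end{theorem}

The bound $m+2$ is easy, and is included so that the theorem improves on $5m+1$ for every $m$. The substance is the square root. We have not tried to optimize the constants.

\begin{corollary}\label{cor.heegaard}
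A rational invariant of type $3m$ that vanishes on all integral homology spheres of Heegaard genus at most $\lceil100\sqrt m\,\rceil$ is zero.
\end{corollary}

Let $\B_m$ be the span of the vertex-oriented trivalent graphs with $2m$ vertices modulo the $AS$ relation alone. Up to a nonzero scalar, $C_{f,m}$ lifts to a map
\[
\widetilde C_m:\otimes^{2m}\Lambda^3H\to\B_m,
\]
given by the gluing formula \eqref{eq.wick} below. For this map we determine the order of magnitude of the genus that is needed.

\begin{theorem}\label{thm.sharp}
\mbox{}
\begin{itemize}
\item[(a)] If $g\ge100\sqrt m$, then $\widetilde C_m$ is onto.
\item[(b)] If $g^2\le2m$, then $\widetilde C_m$, $C_{f,m}$ and $D_{f,m}$ have rank at most $(4000g)^{2m}$.
\item[(c)] If $m$ is large and $g\le\sqrt m/6000$, then $\widetilde C_m$ is not onto.
\end{itemize}
\end{theorem}

We do not determine the least genus for which $D_{f,m}$ itself is onto. Theorem \ref{thm.sharp} shows what stands in the way of a bound $o(\sqrt m)$. Its proof would have to use the $IHX$ relation, and by (b) it would give $\dim\Ac\le\epsilon^m m!$ for every $\epsilon>0$ and all large $m$. No estimate of this strength seems to be known; see section \ref{sub.growth}.

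Finally, let $D_m$ be the restriction of $D_{f,m}$ to the symplectic invariants. It vanishes for even $m$ (remark \ref{rem.even}). Question 1 of \cite{GL} asks whether it is stably onto for odd $m$, the case $m=1$ being known. The answer is yes, with a polynomial range.

\begin{theorem}\label{thm.inv}
Let $m$ be odd, and let $f$ be an admissible surface of genus $g\ge4(m+2)^5$. Then
\[
D_m:(\G_{2m}\Tg\otimes\Q)^{Sp}\to\Ac
\]
is onto.
\end{theorem}

\subsection{Plan of the proof}

In section \ref{sec.pre} we express $C_{f,m}$ as a sum of gluings of tripods, and show that in each genus its surjectivity implies that of $D_{f,m}$. We also prove a lemma on graphs and an estimate for random Young diagrams.

Section \ref{sec.proofs} contains the proofs of the theorems. The idea behind the square root is that one handle can carry arbitrarily many edges, if we sum over all ways of joining their ends. We show that a nonzero linear form on graphs survives such a summation in which only $O(\sqrt m)$ bundles of edges cross some balanced cut of the vertices. We then repeat the argument on both sides of the cut.

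Section \ref{sec.dis} discusses related work, and section \ref{sec.quest} states what remains open.

\section{Preliminaries}\label{sec.pre}

\subsection{A gluing formula}\label{sub.wick}

Take parallel copies $\Sigma_1,\dots,\Sigma_n$ of $\Sigma$ in $M$. Number them so that regluing along each $\Sigma_i$ by $\varphi_i$ produces $M_{\varphi_1\cdots\varphi_n}$. For $z,z'\in H$, let $\ell(z,z')$ be the linking number of $z$ on $\Sigma_i$ with $z'$ on $\Sigma_j$, where $i<j$. The form
\[
\omega(z,z')=\ell(z,z')-\ell(z',z)
\]
is the intersection form, up to sign. The classes that bound on either side of $\Sigma$ form two complementary Lagrangians, and these are the left and right kernels of $\ell$. Hence $H$ has a basis $x_1,y_1,\dots,x_g,y_g$ in which $\ell(x_i,y_i)=1$ and all other values of $\ell$ are zero.

Let $\TT=\bigoplus\TT_n$ be the tensor algebra on $\Lambda^3H$, and let $\lie=\bigoplus\lie_n\subset\TT$ be the free Lie algebra. We draw $z_1\wedge z_2\wedge z_3$ as a tripod whose legs are labeled $z_1,z_2,z_3$ in this cyclic order. Given tripods $u_1,\dots,u_n$, order their $3n$ legs from left to right, and let $z_a$ be the label of the leg $a$. A perfect matching $\pi$ of the legs defines a trivalent graph $\Gamma_\pi$. Put
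\begin{equation}\label{eq.wick}
\br{u_1\cdots u_n}=\sum_\pi\ \prod_{\{a<b\}\in\pi}\ell(z_a,z_b)\ \Gamma_\pi\ \in\ \B=\bigoplus_{m\ge0}\B_m .
\end{equation}
A graph with a loop is zero by $AS$, so only legs of different tripods get joined. Thus \eqref{eq.wick} is a well defined linear map on $\TT$. Its restriction to $\TT_{2m}$ is $\widetilde C_m$.

\begin{proposition}\label{prop.wick}
Up to nonzero scalars, the composite maps
\begin{gather*}
\TT_{2m}\to\otimes^{2m}U\xrightarrow{\ C_{f,m}\ }\Am,\\
\lie_{2m}\to\G_{2m}\Tg\otimes\Q\xrightarrow{\ D_{f,m}\ }\Ac
\end{gather*}
are given by \eqref{eq.wick}, taken modulo $IHX$. In both lines the first arrow is onto and equivariant for the symplectic group.
\end{proposition}

\begin{proof}
We use the splitting formula for the LMO invariant, which is the main theorem of \cite{Mas}. Let $A_1,\dots,A_n$ be disjoint handlebodies in $M$. Let $A_i'$ be a homology handlebody with $\partial A_i'=\partial A_i$, such that the same classes of the boundary die in $A_i$ and in $A_i'$. Let $u_i\in\Lambda^3H_1(A_i;\Q)$ be the triple cup product form of $(-A_i)\cup A_i'$. Replacing some of the $A_i$ by $A_i'$ gives $2^n$ manifolds. The formula states that, modulo graphs with more than $n$ vertices, the alternating sum of their LMO invariants is the sum of all gluings of the tripods $u_1,\dots,u_n$. Each glued pair of legs comes from two different tripods and is weighted by its linking number in $M$.

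Take for $A_i$ a thickening of $\Sigma_i$ minus a disk, and for $A_i'$ the mapping cylinder of a lift of $\varphi_i$ to the Torelli group of this bordered surface. Then $u_i$ is, up to sign, the Johnson homomorphism of the lift \cite{Jo1}, so it projects to $\pm\tau(\varphi_i)\in U$. This gives the formula for $C_{f,m}$.

By \cite[Theorem 5]{GL}, the value of $D_{f,m}$ on an iterated commutator of $\varphi_1,\dots,\varphi_{2m}$ is minus the value of $C_{f,m}$ on the corresponding Lie monomial in the $\tau(\varphi_i)$. This gives the formula for $D_{f,m}$. The last assertion holds because the graded Lie algebra of $\Tg$ is generated by $H_1(\Tg;\Q)=U$.
\end{proof}

\subsection{From tensors to commutators}

\begin{proposition}\label{prop.pbw}
The subspace $\br{\TT}\subset\B$ is the unital subalgebra generated by $\br{\lie}$. In particular, if $C_{f,m}$ is onto, then so is $D_{f,m}$.
\end{proposition}

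\begin{proof}
Give $x_i$ weight $1$ and $y_i$ weight $-1$. Let $a,b$ be words in tripods labeled by basis vectors. In a gluing that contributes to $\br{ab}$, every $y$-leg of $a$ is joined to an $x$-leg of $a$. So the number of edges from $a$ to $b$ is the weight of $a$. It follows that $\br{ab}=0$ if $a$ has negative weight, and that $\br{ab}=\br a\br b$ if $a$ has weight zero. Also, $\br a=0$ unless $a$ has weight zero.

By the Poincar\'e--Birkhoff--Witt theorem, $\TT$ is spanned by products $\xi_1\cdots\xi_r$ of homogeneous elements of $\lie$ with nondecreasing weights. Such a product is sent to zero unless all its factors have weight zero, and in that case it is sent to $\br{\xi_1}\cdots\br{\xi_r}$. This proves the first statement.

Thus the image of $C_{f,m}$ is contained in the image of $D_{f,m}$ plus the span of the disconnected graphs. The second statement follows, since $\Am$ is the direct sum of that span and $\Ac$.
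\end{proof}

We next describe the elements of $\br\TT$ that we will use. Let $V$ be a set of $2m$ vertices, each with three cyclically ordered half-edges. If $\PP$ is a partition of the half-edges, we write $\pi\le\PP$ when each pair of the perfect matching $\pi$ lies in a block of $\PP$. Once $V$ is ordered, there is a \emph{gap} between any two consecutive vertices. A block \emph{crosses} a gap if it has half-edges on both sides of it. The \emph{width} of $\PP$ is the largest number of blocks crossing one gap.

\begin{lemma}\label{lem.layout}
Suppose that the blocks of $\PP$ have even size, and that none of them contains two half-edges of one vertex. If $\PP$ has width at most $g$ for some order on $V$, then $\sum_{\pi\le\PP}\Gamma_\pi\in\br{\TT_{2m}}$.
\end{lemma}

\begin{proof}
The gaps crossed by a block form an interval. Going from left to right, we can therefore color the blocks by $1,\dots,g$ so that blocks crossing a common gap have different colors. Let $O$ be a set of half-edges containing half of each block. Label a half-edge of color $i$ by $x_i$ if it lies in $O$, and by $y_i$ otherwise. The vertices become tripods $u_1,\dots,u_{2m}$.

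In a gluing that contributes to $\br{u_1\cdots u_{2m}}$, each $y_i$ is joined to an $x_i$ at an earlier vertex. The $y$-legs of the first block of color $i$ must therefore be joined to $x$-legs of that block, and they use up all of them. The same then holds for the second block of color $i$, and so on. Hence $\br{u_1\cdots u_{2m}}$ is the sum of the $\Gamma_\pi$ for those $\pi\le\PP$ whose set of earlier ends is $O$. Now sum over $O$.
\end{proof}

\subsection{Graphs made of two trees}

Put $k=m+2$. A connected trivalent graph of degree $m$ has \emph{type} $(i,j)$ if its vertices can be divided into two nonempty sets inducing connected subgraphs with first Betti numbers $i$ and $j$. The two sides are then joined by $k-i-j$ edges, which we call their \emph{legs}. A graph may have several types, and removing a leaf of a spanning tree shows that it has at least one. A graph of type $(0,0)$ consists of two trees with $m$ vertices each, joined along their $k$ legs.

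\begin{lemma}\label{lem.trees}
In $\Ac$, a graph of type $(i,j)$ is a signed sum of at most $k^{i+j}$ graphs of type $(0,0)$. In particular, the graphs of type $(0,0)$ span $\Ac$.
\end{lemma}

\begin{proof}
By symmetry it suffices to write a graph $\Gamma$ of type $(i,j)$, with $i\ge1$, as a signed sum of at most $k$ graphs of type $(i-1,j)$. A graph with a bridge is zero in $\A(\phi)$ \cite{Vo,CDM}, so we may assume that $\Gamma$ has none.

Let $\Delta$ be the side with Betti number $i$. Its maximal $2$-edge-connected subgraphs that contain a cycle are arranged along a tree. Choose one of them such that all the others lie in a single branch leaving it. At least two edges of $\Gamma$ leave the chosen subgraph, so some branch contains no cycle. We have found a binary tree that is attached to a cycle of $\Delta$ and all of whose other ends are legs. It may be a single leg. As it has at most $k$ legs, one of them is separated from the cycle by $d$ vertices, where $2^d\le k$.

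Apply $IHX$ to the edge joining this tree to the cycle. In the two resulting graphs, both halves of the tree are attached directly to the cycle, and our leg is one step closer to it. After $d$ steps we have $2^d$ graphs of type $(i,j)$, in each of which a leg is attached at a vertex of a cycle of length at least two. Moving that vertex to the other side shows that the graph has type $(i-1,j)$.
\end{proof}

\subsection{Random Young diagrams}\label{sub.young}

For a Young diagram $\alpha$, let $\rho(\alpha)$ be its number of rows, and let $[\alpha]$ be the corresponding irreducible representation of the symmetric group. Given a diagram $\nu$, define a random diagram $\alpha\subset\nu$ as follows. Choose a subset $S\subset\{1,\dots,|\nu|\}$ uniformly at random and restrict $[\nu]$ to $\Sym_S$. Then choose an isotypic component with probability proportional to its dimension, and let $\alpha$ be its diagram. We call $\alpha$ the \emph{random half} of $\nu$.

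\begin{lemma}\label{lem.young}
Let $\nu$ have $h\ge1$ rows and at most $N$ boxes. Then its random half satisfies
\[
\Pr\Bigl[\rho(\alpha)\ge\tfrac h2+\tfrac52\sqrt N\Bigr]\le\exp\Bigl(-\frac{9N}{4h}\Bigr).
\]
\end{lemma}

\begin{proof}
For a finite set $A$, put $s_A=\sum_{\sigma\in\Sym_A}\operatorname{sgn}(\sigma)\sigma$. This is a positive multiple of an orthogonal projection in any unitary representation. If $|\alpha|=n$, let $e_q(\alpha)$ be the scalar by which the central element $\sum s_A$ acts on $[\alpha]$, the sum being over the $q$-element subsets $A\subset\{1,\dots,n\}$. Each $A$ lies in the random set $S$ with probability $2^{-q}$, so taking traces gives
\begin{equation}\label{eq.mean}
\E\,e_q(\alpha)=2^{-q}e_q(\nu).
\end{equation}

Let $\lambda$ be the transpose of $\alpha$, so that $\lambda_1=\rho(\alpha)$. Taking traces again, and using formulas (0.14) and (0.8) of \cite{OO}, we get
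\begin{align*}
e_q(\alpha)&=n(n-1)\cdots(n-q+1)\,\frac{\dim\lambda/(q)}{\dim\lambda}\\
&=\sum_{i_1\le\dots\le i_q}(\lambda_{i_1}-q+1)(\lambda_{i_2}-q+2)\cdots\lambda_{i_q}.
\end{align*}
In each term the factors rise by at most $1$ from one to the next, and the last is nonnegative. So every nonzero term has only positive factors. It follows that $e_q$ is increasing under inclusion of diagrams. Keeping only the terms with $i_1=1$ gives $e_{q+1}(\alpha)\ge(\rho(\alpha)-q)e_q(\alpha)$. Hence
\begin{equation}\label{eq.lower}
e_{q+p}(\alpha)\ge G(\alpha)\,e_q(\alpha),\qquad G(\alpha)=\prod_{i=0}^{p-1}\max\{\rho(\alpha)-q-i,\,0\}.
\end{equation}

We also need an upper bound. For $b\notin A$ we have $s_{A\cup\{b\}}=(1-\sum_{a\in A}(a\,b))s_A$. Therefore, on $[\nu]$,
\[
(q+1)e_{q+1}(\nu)=\sum_{|A|=q}\Bigl(|\nu|-q-\sum_{a\in A,\ b\notin A}(a\,b)\Bigr)s_A ,
\]
and the operator in parentheses commutes with $s_A$. For fixed $a$, the eigenvalues of the Jucys--Murphy element $\sum_{b\ne a}(a\,b)$ are contents of boxes of $\nu$ \cite{OV}, so they are at least $1-h$. On the image of $s_A$, the $q-1$ transpositions $(a\,b)$ with $b\in A$ act by $-1$. Thus the quadratic form of $-\sum_{b\notin A}(a\,b)$ is at most $h-q$ there. For $q\le h$ we conclude that
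\begin{equation}\label{eq.upper}
e_{q+1}(\nu)\le\Bigl(h-q+\frac N{q+1}\Bigr)e_q(\nu).
\end{equation}

Next we observe that increasing functions of $\alpha$ are positively correlated. Let $t$ be a uniformly random map from the boxes of $\nu$ to $[0,1]$ that increases along rows and columns. The relative order of its values is a uniformly random standard tableau, independent of the set of values. By the branching rule, $\{t\le\frac12\}$ is therefore distributed as $\alpha$. The increasing maps with values in a finite grid form a distributive lattice. The FKG inequality \cite{FKG} says that decreasing functions on such a lattice are positively correlated for the uniform measure. Refining the grid proves the observation.

Apply it to $G$ and $e_q$. With \eqref{eq.mean} and \eqref{eq.lower} we obtain, for $q\le h$,
\begin{equation}\label{eq.fkg}
\E\,G\le\frac{\E(Ge_q)}{\E\,e_q}\le\frac{e_{q+p}(\nu)}{2^p\,e_q(\nu)} .
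\end{equation}
We may assume $h\ge5\sqrt N$, since otherwise the event in the lemma is empty. Take $q=\lfloor\sqrt N\rfloor$ and $p=\lceil3\sqrt N\rceil$, so that $q+p-1<4\sqrt N$. By Markov's inequality, \eqref{eq.fkg} and \eqref{eq.upper}, the probability is at most
\[
\prod_{i=0}^{p-1}\frac{h-q-i+\sqrt N}{h+5\sqrt N-2q-2i}
\le\prod_{i=0}^{p-1}\Bigl(1-\frac{3\sqrt N-i}{2h}\Bigr)\le\exp\Bigl(-\frac{9N}{4h}\Bigr).
\]
Here we used that each denominator lies in $(0,2h]$, and that $\sum_{i<p}(3\sqrt N-i)\ge9N/2$.
\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{A balanced cut}\label{sub.cut}

Let $V$ be a set of $n$ vertices, and let $Y$ be a set of half-edges with at most three at each vertex. Suppose that $Y$ is divided into four \emph{classes} $Y_1,\dots,Y_4$, each containing at most one half-edge of each vertex. A \emph{pattern} is a partition of $Y$ into blocks of even size, each contained in a class. In this section and the next, a \emph{matching} is a pattern whose blocks have size two. For a complex-valued function $w$ on matchings, put
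\[
w[\PP]=\sum_{\pi\le\PP}w(\pi).
\]

\begin{proposition}\label{prop.cut}
Suppose that $n\ge2000$ and $w\ne0$. Then there are a decomposition $V=S\sqcup S'$ with $|S|,|S'|\le0.55\,n$ and a pattern $\PP$ with $w[\PP]\ne0$, such that at most $18\sqrt n$ blocks of $\PP$ have half-edges in both $S$ and $S'$.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\step{1}{A highest weight vector.}

For each class $Y_c$, take a square matrix of indeterminates $X^c$ with columns indexed by $Y_c$. Consider the polynomial
\[
F=\sum_\pi w(\pi)\prod_{c=1}^4\ \prod_{\substack{\{a,b\}\in\pi\\ a,b\in Y_c}}\ \sum_iX^c_{ia}X^c_{ib}.
\]
It is linear in each column. A monomial of $F$ assigns a row to each half-edge, and its coefficient is $w[\PP]$, where $\PP$ groups the half-edges by class and row. In particular $F\ne0$. Grade the polynomials by their degrees in the individual rows, and let $v$ be the nonzero component of $F$ whose degree is lexicographically largest. We will find $\PP$ among the monomials of $v$.

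The constructions that follow are made separately for each class, and we drop the index $c$. Write $N=|Y_c|$, and let $\mu=(\mu_1,\mu_2,\dots)$ be the degrees of $v$ in the rows of $X$. Put $E_{ij}=\sum_aX_{ia}\,\partial/\partial X_{ja}$. Since $F$ is invariant under the orthogonal group acting on the rows, $E_{ij}F=E_{ji}F$. Let $i<j$, and compare the components of degree $\mu+\epsilon_i-\epsilon_j$. On the left we get $E_{ij}v$. On the right we get $E_{ji}$ applied to the component of $F$ of degree $\mu+2\epsilon_i-2\epsilon_j$, which is zero by maximality. So $v$ is a highest weight vector, and $\mu$ is a Young diagram with $N$ boxes.

Discard the rows of $X$ that do not occur in $v$. Let $J$ be the set of lengths of the columns of $\mu$. Cutting after each $h\in J$ divides the rows into groups on which $\mu_i$ is constant. Being a highest weight vector, $v$ is multiplied by a nonzero scalar when $X$ is multiplied on the left by an invertible matrix that is block lower triangular for these groups.

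\step{2}{A criterion for nonvanishing.}

Fix $V=S\sqcup S'$, and let $X_S$ and $X_{S'}$ be the submatrices formed by the columns at $S$ and at $S'$. Put $d=\lfloor5\sqrt N\rfloor$, and define sets of rows
\[
R=\{i: i\le d\text{ or $i$ is odd}\},\qquad R'=\{i: i\le d\text{ or $i$ is even}\}.
\]
Let $R_h=R\cap\{1,\dots,h\}$, and define $R_h'$ likewise. Let $Z_S$ be the set of values of $X_S$ such that, for every $h\in J$, the first $h$ rows lie in the span of the rows in $R_h$. Define $Z_{S'}$ in the same way from $X_{S'}$ and $R'$. Let $Z$ be the product of the sets $Z_S\times Z_{S'}$ over the four classes. It is the image of an affine space, whose coordinates are the free rows and the coefficients that express the other rows in terms of them.

For $h\in J$, let $GL_h$ act on the first $h$ rows of $X_S$. Let $P_h$ be the projection of the polynomial ring onto the sum of the isotypic components whose diagrams have more than $|R_h|$ rows. Define $P_h'$ from $X_{S'}$ and $R'$. All these projections commute, because any two of the groups involved are nested or act on disjoint sets of variables. They preserve the space of polynomials that are linear in each column. On that space they are orthogonal projections, if we declare the monomials orthonormal.

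\begin{claim}\label{claim.ideal}
A polynomial that vanishes on $Z$ lies in the sum of the images of the $P_h$ and $P_h'$, taken over all $h\in J$ and all classes.
\end{claim}

The ideal of a product is generated by the ideals of its factors, so it suffices to treat a single $Z_S$. For $h\in J$, let $Z_h$ be the set defined like $Z_S$ for matrices with only $h$ rows, and let $I_h$ be its ideal. We argue by induction on $h$. Let $h'$ be the preceding element of $J$, or $0$ if there is none.

The ideal $I_h$ is stable under the general linear group acting on the columns. Consider an irreducible submodule, with diagram $\alpha$. By the Cauchy decomposition of the polynomial ring \cite{FH}, it lies in the $\alpha$-isotypic component for $GL_h$. If $\rho(\alpha)>|R_h|$, it is therefore in the image of $P_h$.

Suppose that $\rho(\alpha)\le|R_h|$. A highest weight vector $\psi$ of the submodule involves only the first $\rho(\alpha)$ columns. Take a general matrix whose first $h'$ rows lie in $Z_{h'}$ and whose last $h-h'$ rows are unconstrained. Its rows in $R_h$, restricted to the first $\rho(\alpha)$ columns, span $\C^{\rho(\alpha)}$. We can thus move the matrix into $Z_h$ by changing only entries that lie outside these columns and in rows $i\notin R$ with $h'<i\le h$. This does not change the value of $\psi$, which is therefore zero. So $\psi$, and with it the whole submodule, lies in the ideal generated by $I_{h'}$. The claim follows by induction.

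Commuting orthogonal projections satisfy $1-\prod(1-P)\le\sum P$, and $\prod(1-P)$ kills the image of each of them. By the claim, $v$ does not vanish on $Z$ provided that
\begin{equation}\label{eq.crit}
\sum_{\text{classes}}\ \sum_{h\in J}\bigl(\|P_hv\|^2+\|P_h'v\|^2\bigr)<\|v\|^2 .
\end{equation}

\step{3}{The choice of $S$.}

Choose $S\subset V$ uniformly at random. A class has at most one half-edge at each vertex, so the columns of $X_S$ form a uniformly random subset of the class. Fix a class and $h\in J$, and put $\nu=(\mu_1,\dots,\mu_h)$.

Write $v=\sum_Av_A$, where $v_A$ collects the monomials in which $A$ is the set of columns assigned to the first $h$ rows. This decomposition is orthogonal and is respected by $P_h$. Each $v_A$ is a highest weight vector of weight $\nu$ for $GL_h$ acting on the first $h$ rows of $X$. By Schur--Weyl duality, $v_A$ lies in the $[\nu]$-isotypic component for $\Sym_A$. By the same duality, $P_h$ acts on this summand as the sum of those central idempotents of the symmetric group of $A\cap S$ whose diagrams have more than $|R_h|$ rows. The average of this element over $S$ is central in $\C\Sym_A$, so it acts on $[\nu]$ by its normalized trace. Hence
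\[
\E\,\|P_hv\|^2=\Pr\bigl[\rho(\alpha)>|R_h|\bigr]\,\|v\|^2 ,
\]
where $\alpha$ is the random half of $\nu$.

This probability is zero if $h\le d$. If $h>d$, then $|R_h|\ge(h+d-1)/2$, so $\rho(\alpha)>|R_h|$ implies $\rho(\alpha)\ge\frac h2+\frac52\sqrt N$. If $h$ is the length of the $j$-th column of $\mu$, then $N/h\ge j$, and lemma \ref{lem.young} bounds the probability by $e^{-9j/4}$. The same estimates hold for $P_h'$. By Markov's inequality, \eqref{eq.crit} fails with probability at most
\[
8\sum_{j\ge1}e^{-9j/4}=\frac8{e^{9/4}-1}<0.95 .
\]
By Chebyshev's inequality, $S$ or $S'$ has more than $0.55\,n$ elements with probability at most $100/n\le0.05$. We fix a set $S$ for which neither failure occurs.

\step{4}{The pattern.}

Now $v$ does not vanish on $Z$. Take a point of $Z$. In $X_S$, each row $i\notin R$ is a linear combination of rows in $R$ from the same group or earlier groups. In $X_{S'}$, the same holds for each row $i\notin R'$, with $R'$ in place of $R$. No row lies outside both $R$ and $R'$, so the coefficients of all these combinations form a single block lower triangular matrix $Q$.

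The conditions $v\ne0$ and $\det(1-Q)\ne0$ define nonempty Zariski open subsets of the affine space that parametrizes $Z$. We may therefore assume that they all hold. By step 1, $v$ is still nonzero after each $X$ is replaced by $(1-Q)X$. In the new matrix, the rows outside $R$ vanish on $S$ and the rows outside $R'$ vanish on $S'$.

Some monomial of $v$ is nonzero at this point. Its pattern $\PP$ satisfies $w[\PP]\ne0$, and only the rows in $R\cap R'$, that is, the first $d$ rows, can have half-edges in both $S$ and $S'$. Their total number is at most
\[
\sum_{c=1}^45\sqrt{|Y_c|}\le5\sqrt{4\cdot3n}<18\sqrt n . \qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thm.onto} and its corollary}\label{sub.onto}

\begin{lemma}\label{lem.rec}
For any $n$ and any $w\ne0$ as in section \ref{sub.cut}, there are an order on $V$ and a pattern $\PP$ of width at most $70\sqrt n$ with $w[\PP]\ne0$.
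\end{lemma}

\begin{proof}
We use induction on $n$. If $n<2000$, take any order and any matching on which $w$ is nonzero. It has at most $3n/2\le70\sqrt n$ blocks.

If $n\ge2000$, apply proposition \ref{prop.cut}. Write the resulting pattern as $\PP_0\cup\PP_1\cup\PP_2$, where the blocks of $\PP_1$ lie in $S$, those of $\PP_2$ lie in $S'$, and those of $\PP_0$ meet both. The function
\[
w_1(\pi)=w[\PP_0\cup\pi\cup\PP_2]
\]
is defined on the matchings of the half-edges covered by $\PP_1$, and it is nonzero because $w_1[\PP_1]\ne0$. By induction there are an order on $S$ and a pattern $\PP_1'$ of width at most $70\sqrt{|S|}$ with $w[\PP_0\cup\PP_1'\cup\PP_2]\ne0$. Keeping $\PP_0$ and $\PP_1'$ fixed, we order $S'$ and replace $\PP_2$ by $\PP_2'$ in the same way. Put $S$ before $S'$. The pattern $\PP_0\cup\PP_1'\cup\PP_2'$ then has width at most $18\sqrt n+70\sqrt{0.55\,n}<70\sqrt n$.
\end{proof}

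\begin{proof}[Proof of theorem \ref{thm.sharp}(a)]
Let $W$ be a nonzero linear form on $\B_m$, and choose a graph $\Gamma$ with $W(\Gamma)\ne0$. It has no loops. By Shannon's theorem \cite{Sh}, its edges can be colored with four colors so that edges at a common vertex have different colors. This divides the half-edges into four classes, and $w(\pi)=W(\Gamma_\pi)$ is a nonzero function on matchings.

Lemma \ref{lem.rec} provides an order and a pattern $\PP$ of width at most $70\sqrt{2m}<100\sqrt m$ such that $W(\sum_{\pi\le\PP}\Gamma_\pi)\ne0$. By lemma \ref{lem.layout}, this sum lies in $\br{\TT_{2m}}$. So no nonzero linear form vanishes on the image of $\widetilde C_m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.onto}]
By proposition \ref{prop.pbw}, it is enough to show that $C_{f,m}$ is onto. For $g\ge100\sqrt m$ this follows from theorem \ref{thm.sharp}(a) and proposition \ref{prop.wick}.

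Let $g\ge m+2$, and consider a graph of type $(0,0)$ and degree $j\le m$. List the vertices of the first tree so that initial segments are connected. Follow them by the vertices of the second tree, listed so that final segments are connected. A subtree with $i$ vertices has $i+2$ legs, so at most $j+2\le g$ edges cross any gap. By lemma \ref{lem.layout}, applied to the partition into edges, the graph lies in $\br\TT$. These graphs generate $\A(\phi)$ up to degree $m$ by lemma \ref{lem.trees}, and $\br\TT$ is a subalgebra. Hence $C_{f,m}$ is onto.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor.heegaard}]
A nonconstant invariant of type $3m$ has a nonzero weight system in some degree $j$ with $1\le j\le m$. Let $f$ be the Heegaard surface of $S^3$ of genus $\lceil100\sqrt m\,\rceil$. Since $C_{f,j}$ is onto, the invariant is nonzero on some linear combination of the manifolds $S^3_\varphi$ with $\varphi\in\Tg$. A nonzero constant invariant is nonzero on $S^3$.
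\end{proof}

\subsection{Proof of theorem \ref{thm.sharp}(b) and (c)}

Let $\mathcal D_j$ be the set of isomorphism classes of vertex-oriented unitrivalent graphs with $j$ trivalent vertices, at least one in each component, and with legs labeled by the $2g$ basis vectors. We first show that
\begin{equation}\label{eq.count}
|\mathcal D_j|\le(528g)^je^{g^2}\qquad\text{for }j\le g^2 .
\end{equation}

A connected element of $\mathcal D_j$ is obtained from one of at most $4^j$ plane trivalent trees with $j$ vertices, by joining some of its $j+2$ ends in pairs and labeling the others. So the number $n_j$ of connected elements satisfies, for $j\le g^2$,
\begin{align*}
n_j&\le4^j\sum_p\binom{j+2}{2p}(2p-1)!!\,(2g)^{j+2-2p}\\
&\le4^j\bigl(2g+\sqrt{j+2}\bigr)^{j+2}\le16g^2(16g)^j .
\end{align*}
With $t=1/(528g)$ we get
\[
|\mathcal D_j|\,t^j\le\prod_{1\le i\le g^2}(1-t^i)^{-n_i}\le\exp\Bigl(32g^2\sum_{i\ge1}33^{-i}\Bigr)=e^{g^2},
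\]
which is \eqref{eq.count}.

Suppose that $g^2\le2m$. Cut a word of $2m$ tripods into $\lceil2m/g^2\rceil\le4m/g^2$ segments of length at most $g^2$. In \eqref{eq.wick} we may first make the gluings inside each segment, and then glue the remaining legs between different segments. The first operation turns a segment of length $j$ into a linear combination of elements of $\mathcal D_j$. The second is multilinear in these combinations. By \eqref{eq.count}, the rank of $\widetilde C_m$ is at most
\[
(528g)^{2m}e^{4m}\le(4000g)^{2m}.
\]
By proposition \ref{prop.wick}, the ranks of $C_{f,m}$ and $D_{f,m}$ are no larger. This proves (b).

Simple trivalent graphs without automorphisms are linearly independent in $\B_m$. By \cite{Bo}, their number is asymptotic to
\[
e^{-2}\frac{(6m)!}{(3m)!\,2^{3m}\,6^{2m}\,(2m)!}=\Bigl(\frac{3m}{2e}\Bigr)^m m^{O(1)},
\]
which exceeds $(m/2)^m$ for large $m$. If $g\le\sqrt m/6000$, then $(4000g)^2<m/2$, and so (c) follows from (b). \qed

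\subsection{Proof of theorem \ref{thm.inv}}

Let $m$ be odd, $k=m+2$ and $g\ge4k^5$. Let $W$ be a nonzero linear form on $\Ac$. By proposition \ref{prop.wick}, it suffices to find an invariant element of $\lie_{2m}$ whose image is not killed by $W$.

Among the graphs of type $(0,0)$, choose $\Gamma$ for which $|W(\Gamma)|$ is largest. By lemma \ref{lem.trees}, $W(\Gamma)\ne0$ and
\begin{equation}\label{eq.sup}
|W(\Gamma')|\le k^{i+j}|W(\Gamma)|\qquad\text{for every $\Gamma'$ of type }(i,j).
\end{equation}
Cut $\Gamma$ into its two trees $\Delta$ and $\Delta'$. Label the two halves of the $i$-th cut edge by $x_i$ in $\Delta$ and by $y_i$ in $\Delta'$, for $1\le i\le k$. We will average the commutator of these trees over the symplectic group.

\step{1}{The trees come from $\lie$.}

We use the algebra $\A^<(H)$ of \cite{Hab,HM}. It is spanned by unitrivalent graphs with a trivalent vertex in each component, whose legs are totally ordered and labeled by $H$. The product is juxtaposition. The relations are $AS$, $IHX$, multilinearity and the following rule: a graph with consecutive legs $z<z'$, minus the graph with their order exchanged, equals $\omega(z,z')$ times the graph with these legs joined. Tripods define a homomorphism $\TT\to\A^<(H)$.

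If $\ell'$ is any bilinear form with $\ell'(z,z')-\ell'(z',z)=\omega(z,z')$, then formula \eqref{eq.wick}, with $\ell'$ in place of $\ell$, respects these relations. It therefore defines a map $\br{\cdot}_{\ell'}:\A^<(H)\to\A(\phi)$. The labels of $\Delta$ are pairwise orthogonal for $\omega$, so the order of its legs is irrelevant. The same holds for $\Delta'$.

List the vertices of $\Delta$ so that initial segments are connected. Give each internal edge its own index $e>k$, and label its earlier end by $x_e$ and its later end by $y_e$. This produces tripods $u_1,\dots,u_m$. Form the commutator $[\cdots[[u_1,u_2],u_3],\dots,u_m]$. At each stage exactly one leg of the new tripod has nonzero intersection with a leg of the tree built so far, and the commutator joins these two legs, up to sign. So $\Delta$ is the image of an element of $\lie_m$, and so is $\Delta'$. Hence $[\Delta,\Delta']$ is the image of some $\xi\in\lie_{2m}$.

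\step{2}{The translates of $\xi$.}

Give $H\otimes\C$ the Hermitian form for which the basis $x_i,y_i$ is orthonormal, and let $K$ be the compact group of unitary symplectic maps. The average $\bar\xi=\int_K\gamma\xi\,d\gamma$ is the projection of $\xi$ onto the invariants. This projection is defined over $\Q$, so $\bar\xi\in\lie_{2m}$.

Put $\sigma(z,z')=\ell(z,z')+\ell(z',z)$, and for $\gamma\in K$ put $\sigma_\gamma(z,z')=\sigma(\gamma z,\gamma z')$. Then
\[
\br{\gamma\xi}=\br{\Delta\Delta'-\Delta'\Delta}_{\ell'},\qquad\ell'=\tfrac12(\omega+\sigma_\gamma).
\]
Expand the $k$ factors $\ell'$ in each gluing. The form $\omega$ can only join $x_i$ to $y_i$, with value $1$ in $\Delta\Delta'$ and $-1$ in $\Delta'\Delta$. So only terms with an odd number of factors $\omega$ survive. Since $k$ is odd, we obtain
\begin{equation}\label{eq.expand}
2^{k-1}\br{\gamma\xi}=\sum_{|I|\text{ even}}\ \sum_\pi\ \prod_{\{z,z'\}\in\pi}\sigma_\gamma(z,z')\ \Gamma_{I,\pi}.
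\end{equation}
Here $I\subset\{1,\dots,k\}$, and $\pi$ runs over the perfect matchings of the legs $x_i,y_i$ with $i\in I$. The graph $\Gamma_{I,\pi}$ is obtained by gluing along $\pi$ and joining $x_i$ to $y_i$ for $i\notin I$. The term with $I=\emptyset$ is $\Gamma$. If $|I|=2p$, then $\Gamma_{I,\pi}$ is connected and has type $(j,j)$ for some $j\le p$.

\step{3}{The term $\Gamma$ dominates the average.}

The group $K$ is transitive on the unit sphere of $H\otimes\C$. So for a unit vector $z$, the number $\sigma_\gamma(z,z)$ is distributed as $2\sum_ia_ib_i$, where $(a,b)$ is a uniformly random unit vector of $\C^{2g}$. For a standard complex Gaussian vector $(a,b)$, we have
\begin{align*}
\E\Bigl|\sum_ia_ib_i\Bigr|^{2p}&=p!\,g(g+1)\cdots(g+p-1),\\
\E\,\|(a,b)\|^{4p}&=2g(2g+1)\cdots(2g+2p-1).
\end{align*}
Dividing the first by the second gives $\int_K|\sigma_\gamma(z,z)|^{2p}d\gamma\le p!/g^p$. For distinct basis vectors $z,z'$, the value $\sigma_\gamma(z,z')$ is half the difference of the values of the quadratic form at the unit vectors $(z\pm z')/\sqrt2$. It therefore obeys the same bound. By H\"older's inequality, a product of $2p$ such factors has average at most $p!/g^p$ in absolute value.

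There are $\binom k{2p}(4p-1)!!\le(2k)^{2p}$ terms with $|I|=2p$ in \eqref{eq.expand}, and $p!\le(k/2)^p$. Using \eqref{eq.sup}, we find
\begin{align*}
\frac{\bigl|2^{k-1}W\br{\bar\xi}-W(\Gamma)\bigr|}{|W(\Gamma)|}
&\le\sum_{1\le p\le k/2}(2k)^{2p}k^{2p}\frac{p!}{g^p}\\
&\le\sum_{1\le p\le k/2}\Bigl(\frac{2k^5}g\Bigr)^p<1 .
\end{align*}
Hence $W\br{\bar\xi}\ne0$, which proves theorem \ref{thm.inv}. \qed

\begin{remark}\label{rem.even}
The restriction to odd $m$ comes from the symmetry in \cite[Theorem 5]{GL}. In our terms, the symplectic map $\gamma:x_i\mapsto y_i$, $y_i\mapsto-x_i$ changes $\ell$ into minus its transpose. Transposing $\ell$ amounts to reversing words, and reversal acts on $\lie_{2m}$ by $-1$. So $\br{\gamma\xi}=(-1)^{m+1}\br\xi$ for $\xi\in\lie_{2m}$. Invariants of $\G_{2m}\Tg\otimes\Q$ lift to invariants of $\lie_{2m}$, and therefore $D_m=0$ for even $m$.
\end{remark}

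\section{Discussion}\label{sec.dis}

\subsection{Comparison with earlier work}

We know of no earlier sublinear bound for the genus, and of no earlier answer to the question of \cite{GL}. Linear bounds better than $5m+1$ are within easy reach of clasper calculus \cite{Hab}, and we claim little novelty for $m+2$. Finite type invariants of low degree on the Torelli group are studied in \cite{MSS,PR}. The structure of the Torelli Lie algebra is the subject of \cite{Hain,HM,NW}. We have used no presentation of this Lie algebra and no injectivity of the Johnson homomorphism.

Several ingredients are borrowed. Formulas of the kind used in proposition \ref{prop.wick} go back to \cite{KT,Les,AL}. The construction of trees as commutators of tripods is standard \cite{Hab,HM}. Lemma \ref{lem.trees} is a quantitative variant of the reduction to chord diagrams used in \cite{GL}. It is noted in \cite{GL} that surjectivity on primitive elements would be formal if the surgery map were multiplicative, which it is not. Proposition \ref{prop.pbw} repairs that argument by restricting to weight zero.

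Claim \ref{claim.ideal} is closely related to Fulton's description of the ideals of matrix Schubert varieties \cite{Fu}. Estimates resembling lemma \ref{lem.young} are known for square tableaux \cite{PiR} and for the shapes of random words \cite{OW}, and the use of the FKG inequality for linear extensions is familiar from \cite{Shp}. A square root arising from a random layout also occurs in Malitz's theorem on book embeddings of graphs \cite{Mal}.

\subsection{The number of finite type invariants}\label{sub.growth}

The best upper bounds that we know for $\dim\Ac$ come from those for knots, due to Stoimenow and Zagier \cite{St,Za}; see \cite[section 14.5]{CDM}. They have the form $c^mm!$, up to subexponential factors. By theorem \ref{thm.sharp}(b), surjectivity of $D_{f,m}$ in a genus $g\le\sqrt{2m}$ implies $\dim\Ac\le(4000g)^{2m}$. So if these upper bounds are correct up to exponential factors, then the order $\sqrt m$ in theorem \ref{thm.onto} is optimal. At the other extreme, if a single genus suffices for all $m$, then $\dim\Ac$ grows at most exponentially.

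\section{Two questions}\label{sec.quest}

Our results leave the following open.

\begin{question}
Is $D_{f,m}$ onto for every $m$ when $g=3$?
\end{question}

\begin{question}
For odd $m$, is $D_m$ onto in a range $g\ge c\sqrt m$?
\end{question}

The proof of theorem \ref{thm.inv} treats the average over the symplectic group as a small perturbation of one graph, and cannot reach such a range.

\end{document}
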